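\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{cons}[thm]{Construction}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\g}{\mathfrak g}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Fano structures on homogeneous spaces]{A Hirzebruch--Kodaira theorem for rational homogeneous spaces of submaximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of type $ADE$ and let $G/P$ have Picard number $\operatorname{rank}(G)-1$. We classify all Fano manifolds homeomorphic to $G/P$. They are homogeneous, with exactly one exception in each type $D_n$, $n\geq3$, namely a variety of isotropic flags for a quadratic form of corank one. In particular, in types $E_6$, $E_7$, $E_8$ and $A_r$ with $r\neq3$, the topology alone forces a Fano structure to be homogeneous. We recover the nef cone by combining the hard Lefschetz theorems of all invariant complex structures, and we obtain vector fields from the topological invariance of the rational Pontryagin classes. As a consequence we determine all Fano degenerations of these spaces.
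\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. Given a rational homogeneous space $\bS$, we ask which Fano manifolds are homeomorphic to $\bS$. The fibers of a smooth connected family are homeomorphic to each other, so an answer also describes all Fano deformations of $\bS$.

Much is known about deformations. By the work of J.-M. Hwang and N. Mok, a rational homogeneous space of Picard number one is rigid under Fano deformation unless it is the variety of lines on $Q^5$, see \cite{HM05} and \cite{PP10}. A. Weber and J. A. Wi\'sniewski \cite{WW} proved the rigidity of complete flag manifolds. Q. Li \cite{Li} studied the next case, where $G$ is of type $ADE$ and the Picard number is \emph{submaximal}, that is, equal to $\operatorname{rank}(G)-1$.

The topological question goes back to F. Hirzebruch and K. Kodaira.

\begin{thm}[\cite{HK57}, \cite{Yau77}]
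A compact K\"ahler manifold homeomorphic to $\PP^n$ is biholomorphic to $\PP^n$.
\end{thm}

There are analogues for odd-dimensional quadrics \cite{Bri64} and for the adjoint variety of $G_2$ \cite{KT}. For maximal Picard number, K. Watanabe recently obtained the following.

\begin{thm}[\cite{Wat}]
A Fano manifold homotopy equivalent to a complete flag manifold $G/B$ is biholomorphic to $G/B$.
\end{thm}

His proof rests on two properties of $G/B$: the canonical class is even, and the divisor classes satisfy a positive definite quadratic relation. The two together characterize complete flag manifolds, so other spaces need another method.

We answer the question for all spaces of type $ADE$ and submaximal Picard number. Let $G$ be simple of type $ADE$ and rank $r\geq2$, with set of simple roots $R$. For $I\subset R$ let $G/P_I$ be the space with marked nodes $I$. For $\gamma\in R$ put $\bS_\gamma:=G/P_{R\setminus\{\gamma\}}$. All roots are conjugate under the Weyl group, so the $\bS_\gamma$ share one underlying smooth manifold $M_G$. We regard $A_3$ as $D_3$. We call $\gamma$ a \emph{spin node} if $G$ is of type $D_n$, $n\geq3$, and $\gamma=\alpha_{n-1}$ up to a diagram automorphism.

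\begin{cons}\label{cons}
Let $n\geq3$ and let $q$ be a quadratic form of rank $2n-1$ on $\C^{2n}$. Define $F^d_n$ to be the variety of $q$-isotropic flags
$$U_1\subset U_2\subset\cdots\subset U_{n-2}\subset U_n,\qquad\dim U_i=i.$$
\end{cons}

This is a Fano manifold which is not homogeneous (Lemma \ref{lem.Fd}). Our main result is the following.

\begin{thm}\label{thm.main}
Let $G$ be a simple algebraic group of type $ADE$ and rank at least two. The Fano manifolds homeomorphic to $M_G$ are exactly the spaces $\bS_\gamma$, $\gamma\in R$, together with $F^d_n$ if $G$ is of type $D_n$, $n\geq3$.

More precisely, suppose that a Fano manifold $X$ admits a homeomorphism onto $\bS_\gamma$ preserving $c_1$. Then either $X\cong\bS_\gamma$, or $\gamma$ is a spin node and $X\cong F^d_n$.
\end{thm}

For example, every Fano manifold homeomorphic to the $119$-fold $M_{E_8}$ is homogeneous under $E_8$. Applying the second statement to the fibers of a family gives

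\begin{cor}\label{cor.def}
The space $\bS_\gamma$ is rigid under Fano deformation if and only if $\gamma$ is not a spin node. For a spin node of $D_n$, its only Fano degeneration is $F^d_n$.
\end{cor}

The rigidity for the other nodes and the case $n=3$ are due to Li \cite[Theorems 1.4 and 1.6]{Li}. The case $n=4$ is the variety of lines and planes on $Q^6$, which is left open there. For $n\geq5$ the spin nodes have to be added to the exceptions in \cite[Theorem 1.4]{Li}, as stated in the arXiv version. The reduction to subdiagrams of type $A_4$ used there does not apply to the three nodes $\alpha_{n-2},\alpha_{n-1},\alpha_n$. Our proofs do not depend on the results of \cite{Li}. We do not treat groups with two root lengths, or smaller Picard numbers.

Let us describe the proof. Riemann--Roch reduces the problem to the following situation (Lemma \ref{lem.c1}).

\begin{set}\label{set}
Fix $\gamma\in R$ and put $I:=R\setminus\{\gamma\}$, $\bS:=\bS_\gamma$ and $N:=\dim\bS$. Let $X$ be a Fano manifold with a homeomorphism $X\to\bS$ preserving $c_1$. We use it to identify the cohomology rings, and hence the Picard groups.
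\end{set}

In a smooth Fano family the nef cone is constant, by a theorem of Wi\'sniewski \cite{Wis09}. Our first step is to obtain this without a family.

\begin{prop}\label{prop.nef}
In Setting \ref{set}, $X$ and $\bS$ have the same nef cone.
\end{prop}

As in \cite{Wis09}, hard Lefschetz leaves only birational contractions of length one to exclude. We apply hard Lefschetz on many other flag manifolds of $G$. Apart from two cases of small rank, this shows that the class of the exceptional locus is invariant under the Weyl group, hence zero.

Each $\alpha\in I$ now gives an elementary contraction of $X$. Denote its relative tangent distribution by $T^\alpha$. A \emph{chain pair} is a pair $(\alpha,\beta)$ in $I$ such that $\alpha$ is adjacent to both $\gamma$ and $\beta$. It is \emph{nondegenerate} if the bracket $T^\alpha\otimes T^\beta\to TX/(T^\alpha+T^\beta)$ is injective at a general point.

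\begin{prop}\label{prop.crit}
In Setting \ref{set}, suppose that $|I|\geq3$ and that all chain pairs are nondegenerate. Then $X\cong\bS$.
\end{prop}

Here we follow the idea of \cite{Li} of computing a symbol algebra from pairs of nodes by means of Serre's relations. In \cite{Li} the symmetries of $X$ come from the nearby fibers. We get them from the observation that $\chi(X,TX\oplus\Omega^1_X)$ depends only on $c_1$ and the Pontryagin classes.

A degenerate pair produces a subvariety of codimension two along which the fiber dimension of a contraction jumps. In the spirit of \cite{WW}, we obstruct this by the cohomology ring.

\begin{prop}\label{prop.deg}
In Setting \ref{set}, there is at most one degenerate chain pair. If $(\alpha,\beta)$ is degenerate, then $\beta$ and $\gamma$ are both end nodes of the Dynkin diagram.
\end{prop}

In the remaining case we reconstruct the isotropic flags directly.

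\begin{prop}\label{prop.D}
In Setting \ref{set}, let $G$ be of type $D_n$, $n\geq3$, and $\gamma=\alpha_{n-1}$. If $n\geq4$, suppose that $(\alpha_{n-2},\alpha_{n-3})$ is nondegenerate. Then $X\cong\bS$ or $X\cong F^d_n$.
\end{prop}

The paper is arranged as follows. Section \ref{sec.models} contains the facts about the models and their root systems. In Section \ref{sec.X} we study $X$ and its contractions, and prove Propositions \ref{prop.nef} and \ref{prop.crit}. In Section \ref{sec.main} we deduce Theorem \ref{thm.main}, and then prove Propositions \ref{prop.deg} and \ref{prop.D}.

\section{Cohomology of rational homogeneous spaces}\label{sec.models}

\subsection{Weights and cohomology classes}

Let $\Phi$ be the root system, $\Lambda$ the root lattice, $W$ the Weyl group and $\varrho$ the half sum of the positive roots. Roots have square length $2$. Angle brackets denote real linear spans.

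The following facts are classical. The group $\Pic(\bS)=H^2(\bS,\Z)$ consists of the weights orthogonal to $\gamma$, and $H_2(\bS,\Z)=\Lambda/\Z\gamma$. The nef cone is generated by the fundamental weights $L_\alpha$, $\alpha\in I$. We write $L_i$ for $L_{\alpha_i}$. We have $-K_\bS=2\varrho-\gamma$ and
\begin{equation}\label{eq.Weyl}
\chi(\bS,D)=\prod_{\delta>0}\frac{(D+\varrho,\delta)}{(\varrho,\delta)},\qquad D^N=c_0\prod_{\delta>0,\ \delta\neq\gamma}(D,\delta),\quad c_0>0.
\end{equation}
In particular $\chi(\bS,D)=\pm1$ implies $D+\varrho\in W\varrho$. The ring $H^*(G/B,\R)$ is the polynomial ring on the weights modulo the $W$-invariants of positive degree. It has no nonzero $W$-invariant element of positive degree. The ring $H^*(\bS,\R)$ is its subring fixed by the reflection $s_\gamma$.

\begin{lem}\label{lem.ch2}
The ring $H^*(\bS,\R)$ is generated by $H^2$. If a continuous map $\PP^2\to\bS$ sends a line to a class $p$ of odd anticanonical degree, then $\ch_2(T\bS)\cdot[\PP^2]\in\frac32+2\Z$.
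\end{lem}

\begin{proof}
Let $y_1,\dots,y_{r-1}$ be an orthonormal basis of $\gamma^\perp$. The ring is generated by the $y_i$ and $\gamma^2$, and the quadratic invariant gives $\gamma^2=-2\sum y_i^2$. Since $\sum_{\delta>0}\delta^2=0$, we have $\ch_2(T\bS)=-\frac12\gamma^2=\sum y_i^2$. Its value on $\PP^2$ is $(p,p)-\frac12(p,\gamma)^2$. Here $(p,p)$ is even, and $(p,\gamma)$ is odd because $(2\varrho-\gamma,p)$ is.
\end{proof}

\begin{lem}\label{lem.A4}
Let $T$ be the $8$-fold of flags $U_1\subset U_3\subset\C^5$. Then $H^{12}(T,\Q)$ is spanned by products of divisor classes.
\end{lem}

\begin{proof}
Let $1+x$, $1+a+u$ and $1+b+v$ be the total Chern classes of the three tautological subquotients. Their product is $1$, so
$$a+b=-x,\qquad u+v=s:=x^2-ab,\qquad av+bu=-x^3,\qquad uv=x^4.$$
Let $\mathcal D$ be the subring generated by $a$ and $b$. We get $u^2=su-x^4$, so $H^*(T,\Q)=\mathcal D+\mathcal Du$. We also get $(a-b)u=t:=as+x^3$, and then $tu=st-(a-b)x^4$. Hence the ideal of polynomials $g\in\Q[a,b]$ with $gu\in\mathcal D$ contains $a-b$ and $t$. Modulo $a-b$ we have $t=\frac58x^3$. So this ideal contains all forms of degree at least $3$.
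\end{proof}

\subsection{Classes that are primitive along a hyperplane}

In this subsection $p\in\Lambda$ is an element which lies in no span $\langle\gamma,\delta\rangle$, $\delta\in\Phi$. We call a root $\delta\neq\pm\gamma$ \emph{ordinary} if every root in $\langle\gamma,\delta,p\rangle$ lies in $\langle\gamma,\delta\rangle$.

\begin{lem}\label{lem.inv}
Let $\eta\in H^{2k}(\bS,\R)$ with $2k\leq N$. Suppose that $\eta D^{N-2k+1}=0$ for all $D\in\langle\gamma,p\rangle^\perp$. Then $s_\delta\eta=\eta$ for every ordinary root $\delta$.
\end{lem}

\begin{proof}
The system $\Psi:=\Phi\cap\langle\gamma,\delta\rangle$ is of type $A_1\times A_1$ or $A_2$. Put $m=1$ or $m=2$ accordingly. A general $D_0\in\langle\gamma,\delta,p\rangle^\perp$ is orthogonal only to the roots in $\Psi$. So $D_0$ is a K\"ahler class on a flag manifold $\bS'$ of dimension $N-m$, whose cohomology is the ring of $W(\Psi)$-invariants. Topologically $\bS$ is a $\PP^m$-bundle over $\bS'$.

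Choose $D_1\in\langle\gamma,p\rangle^\perp$ with $(D_1,\delta)\neq0$. Then $1,D_1,\dots,D_1^m$ is a basis of $H^*(\bS)$ over $H^*(\bS')$. Suppose $\eta=\sum_{i\leq j}\eta_iD_1^i$ with $\eta_j\neq0$ and $1\leq j\leq m$. Put $a:=N-m-2(k-j)$, which is nonnegative since $m\leq2$. We have $a+m-j\geq N-2k+1$, so polarizing the hypothesis gives $\eta D_0^aD_1^{m-j}=0$. The coefficient of $D_1^m$ in this class is $\eta_jD_0^a$, which is nonzero by hard Lefschetz on $\bS'$. This contradiction shows that $\eta\in H^*(\bS')$.
\end{proof}

\begin{lem}\label{lem.roots}
Suppose that $r\geq4$ and that $(p,\gamma)$ is odd. Then the reflections in the ordinary roots generate $W$, except possibly when $\Phi$ is of type $A_4$ and, in suitable standard coordinates,
\begin{equation}\label{eq.exc}
\gamma=e_1-e_2,\qquad p\in\Z(e_1+e_3-e_4-e_5)+\Z\gamma.
\end{equation}
In that case $e_1-e_3$ and $e_4-e_5$ are ordinary.
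\end{lem}

\begin{proof}
We first note that the reflections in the roots outside a proper subspace $V'$ generate $W$. Indeed, the span of these roots is $W$-stable, hence everything. So a root $\epsilon\in V'$ is not orthogonal to some root $\delta\notin V'$, and $s_\epsilon$ lies in the group generated by the reflections in $\delta$ and $s_\epsilon\delta$.

Work in the projective space of $\Lambda_\R/\R\gamma$. Call the images of roots \emph{root points}, and a line through two of them a \emph{root line}. The point $[p]$ is not a root point. A root is ordinary unless it lies on a root line through $[p]$. If there is at most one such line, the first paragraph applies.

Otherwise two such lines span a plane. It corresponds to a subsystem $\Phi_4\ni\gamma$ of rank four, cut out by a linear subspace. The root lattice of such a subsystem is saturated, so it contains $p$. We go through the possible types.

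If $\Phi_4$ is reducible, there are two cases. Either $\Phi_4=A_3\times A_1$ with $\gamma\in A_1$, and then $(p,\gamma)$ is even. Or all root points of $\Phi_4$ but one are collinear, and then root lines meet only in root points. Both are excluded.

If $\Phi_4=D_4$, take $\gamma=e_3-e_4$ and use the coordinates $(p_1:p_2:p_3+p_4)$. The root points are $(1:\pm1:0)$, $(1:0:\pm1)$, $(0:1:\pm1)$ and $(0:0:1)$. The other intersection points of root lines are $(1:0:0)$, $(0:1:0)$ and the four points $(1:\pm1:\pm2)$. In each case $p_3+p_4$ is even, so $(p,\gamma)$ is even. This is excluded too.

So $\Phi_4=A_4$. Its six root points are the vertices of a complete quadrilateral, and $[p]$ is the intersection of two diagonals. This gives \eqref{eq.exc} and the last assertion.

Suppose finally that $r\geq5$. Let $\delta\in\Phi\setminus\Phi_4$ and $\Phi_5:=\Phi\cap\langle\Phi_4,\delta\rangle$. This system is of type $A_4\times A_1$, $A_5$ or $D_5$. Accordingly $\Phi_5\setminus\Phi_4=\pm\Omega$, where $\Omega$ is a single root, $\{e_i-e_6\}$ or $\{e_i+e_j\}$. An element of $\Omega$ which is not ordinary differs from another one by a vector in $\langle\gamma,p\rangle\setminus\langle\gamma\rangle$. This happens only in type $D_5$, for $e_1+e_3$, $e_2+e_3$ and $e_4+e_5$. The reflections in the other seven elements of $\Omega$ generate $W(D_5)$. So in all cases $s_\delta$ is a product of ordinary reflections, and the first paragraph finishes the proof.
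\end{proof}

\subsection{The manifolds $F^d_n$}

For $G=D_n$ and $\gamma=\alpha_{n-1}$, the space $\bS$ consists of the flags $U_1\subset\cdots\subset U_{n-2}\subset U_n$ that are isotropic for a nondegenerate form on $\C^{2n}$, with $U_n$ in one fixed family. Here $\det U_i^*=L_i$ for $i\leq n-2$, and $\det U_n^*=2L_n$.

\begin{lem}\label{lem.Fd}
The variety $F^d_n$ is a Fano manifold and a smooth degeneration of this space $\bS$. It is not homogeneous.
\end{lem}

\begin{proof}
Let $q'$ be a nondegenerate form on $\C^{2n-1}$, and let $\Sigma$ be the variety of its isotropic subspaces $U'$ of dimension $n-1$. The line bundle $U'^\perp/U'$ on $\Sigma$ carries a nondegenerate form, so there is a surjection $\ell:U'^\perp\to\OO$ with $\ell^2=q'$. For $t\in\C$ set
$$\mathcal U_t:=\{(u,z)\in U'^\perp\oplus\OO\mid\ell(u)=tz\}.$$
These form a vector bundle of rank $n$ on $\Sigma\times\C$, and $\mathcal U_t$ is isotropic for $q'-t^2z^2$. For $t\neq0$ it parametrizes one family of maximal isotropic subspaces. For $t=0$ it parametrizes all of them. So the bundle of flags of type $(1,\dots,n-2)$ in $\mathcal U_t$ is $\bS$ for $t\neq0$, and is $F^d_n$ for $t=0$.

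On $F^d_n$ the bundles $\det U_i^*$ are globally generated, and their product is very ample. The anticanonical class is a combination of them with positive coefficients, because this holds on $\bS$. So $F^d_n$ is Fano. The map $U_1$ is a contraction onto a singular quadric, whereas a contraction of a homogeneous space has smooth target.
\end{proof}

\section{Fano manifolds homeomorphic to rational homogeneous spaces}\label{sec.X}

\subsection{The first Chern class and vector fields}

Homeomorphisms preserve the rational Pontryagin classes \cite{Nov65} and the class $w_2=c_1\bmod2$. We use this as in \cite{HK57}.

\begin{lem}\label{lem.c1}
A Fano manifold $X$ homeomorphic to $M_G$ is as in Setting \ref{set} for some $\gamma$. In that setting the homeomorphism preserves the orientation, and $\chi(X,D)=\chi(\bS,D)$ for all $D\in\Pic(X)$.
\end{lem}

\begin{proof}
Take any homeomorphism $X\to\bS_\gamma$ and write $c_1(X)=c_1(\bS_\gamma)+2\mu$, with $\mu$ integral. The Todd class is $e^{c_1/2}\hat A$, so $\chi(X,D)=\pm\chi(\bS_\gamma,D+\mu)$. The sign is that of the orientation. From $\chi(\OO_X)=1$ we get $\mu+\varrho=w\varrho$ with $w\in W$. The root $\gamma':=w^{-1}\gamma$ has height $(\mu+\varrho,\gamma)=1$, so it is simple. The diffeomorphism between $\bS_\gamma$ and $\bS_{\gamma'}$ given by $w$ takes $c_1(X)=2w\varrho-\gamma$ to $2\varrho-\gamma'$. This proves the first assertion. In Setting \ref{set} we have $\mu=0$, and $\chi(\OO_X)=1$ shows that the sign is positive.
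\end{proof}

From now on we work in Setting \ref{set}.

\begin{lem}\label{lem.vf}
We have $h^0(X,TX)\geq\dim G$.
\end{lem}

\begin{proof}
The class $\ch(TX\oplus\Omega^1_X)$ is a polynomial in the Pontryagin classes. Hence
$$\chi(X,TX)+\chi(X,\Omega^1_X)=\chi(\bS,T\bS)+\chi(\bS,\Omega^1_\bS).$$
By Lemma \ref{lem.ch2}, the cohomology of both manifolds is generated by classes of type $(1,1)$. So $\chi(\Omega^1)=-b_2$ on both. By Bott's theorem $\chi(\bS,T\bS)=h^0(\bS,T\bS)\geq\dim G$. Nakano vanishing gives $H^q(X,TX)=0$ for $q\geq2$, so $h^0(X,TX)\geq\chi(X,TX)$.
\end{proof}

\subsection{The nef cone}

We use two results on the contraction of a $K$-negative extremal ray of length $l$ on a projective manifold of dimension $N$. The first is the Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wis91}: if $E$ is the exceptional locus and $F$ is a component of a nontrivial fiber, then $\dim E+\dim F\geq N+l-1$. The second is Kawamata's theorem \cite{Kaw89}: if $N=4$ and the contraction is small, then $E$ is a disjoint union of planes with normal bundle $\OO(-1)^{\oplus2}$.

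\begin{proof}[Proof of Proposition \ref{prop.nef}]
The ample cone of $X$ is connected, contains $-K_\bS$, and $D^N>0$ on it. By \eqref{eq.Weyl} it lies in the ample cone $\mathcal A$ of $\bS$. Suppose it is smaller. Then the relative interior of a facet of the nef cone of $X$ meets $\mathcal A$. The corresponding elementary contraction $\phi:X\to Y$ is birational, since $D^N>0$ on $\mathcal A$. Let $p\in\Lambda$ represent a contracted rational curve of minimal anticanonical degree $l$. Since $p^\perp$ meets $\mathcal A$, the element $p$ lies in no span $\langle\gamma,\delta\rangle$.

\medskip
Step 1. We reduce to types $A_3$ and $A_4$.

Let $E$ be a component of the exceptional locus of smallest codimension $k$, and put $f:=\dim E-\dim\phi(E)$. The Ionescu--Wi\'sniewski inequality gives $f\geq k+l-1$. In particular $2k\leq N$. Every $D\in\langle\gamma,p\rangle^\perp$ comes from $Y$, so $[E]D^{N-k-f+1}=0$. Some such $D$ lies in $\mathcal A$, and then $[E]D^{N-2k}\neq0$ by hard Lefschetz on $\bS$. Hence $f=k$ and $l=1$. In particular $(p,\gamma)$ is odd, and Lemma \ref{lem.inv} applies to $[E]$.

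The class $[E]$ is nonzero, so it is not $W$-invariant. By Lemma \ref{lem.roots}, either $\Phi=A_3$, or $\Phi=A_4$ and \eqref{eq.exc} holds.

Let $X'$ be the inverse image of the intersection of $N-2k$ general very ample divisors on $Y$. It is smooth of dimension $2k$. The restriction of $\phi$ to $X'$ is birational onto its image, and $-K_{X'}$ is relatively ample. Its exceptional locus has codimension $k$.

\medskip
Step 2. We exclude $k=1$.

Here $E\cap X'$ is a disjoint union of $(-1)$-curves on the surface $X'$, so $(E,p)=-1$. In type $A_4$, Lemmas \ref{lem.inv} and \ref{lem.roots} show that $E$ is an integral multiple of $e_1+e_2+e_3$. Then $(E,p)$ is even, a contradiction.

In type $A_3$ we have $\gamma\neq\alpha_2$, since otherwise $K_X$ is divisible by $3$. So we may take $\gamma=\alpha_1$. The divisor $E-K_X$ is $\phi$-trivial, so relative vanishing gives $\chi(X,E)=\chi(\OO_Y)=1$. Hence $E\in W\varrho-\varrho$. As $(E,\gamma)=0$, we get $E=-(a\alpha_1+2a\alpha_2+c\alpha_3)$ with $a,c\geq0$. That is,
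$$E=(c-3a)L_2+(2a-2c)L_3.$$
By \eqref{eq.Weyl}, $(xL_2+yL_3)^5=c_0x^2y(x+y)^2$, and $-K_X=3L_2+2L_3$. So $E\cdot(-K_X)^4$ is a positive multiple of $32(c-3a)+27(2a-2c)=-42a-22c\leq0$. This is impossible for a nonzero effective divisor.

\medskip
Step 3. We exclude $k\geq2$.

If $k=2$, then $X'$ has a small extremal contraction. By Kawamata's theorem it contains a plane with normal bundle $\OO(-1)^{\oplus2}$, contracted by $\phi$. The normal bundle of $X'$ in $X$ is trivial on this plane. So its lines have anticanonical degree $1$, and $\ch_2(TX)\cdot[\PP^2]=\frac52$. This contradicts Lemma \ref{lem.ch2}, as $2\ch_2$ is the first Pontryagin class.

If $k\geq3$, then $N\geq6$, so we are in case \eqref{eq.exc}. Put $u:=\frac12(e_1+e_2)$. Eliminating $\gamma^2$ from $\sum e_i^2=\sum e_i^3=0$ gives a relation among divisor classes:
$$2u^3-3u(2u^2+e_3^2+e_4^2+e_5^2)+e_3^3+e_4^3+e_5^3=0.$$
A fiber of $\phi$ contains a threefold. On it each divisor class $D$ is numerically equal to $(D,p)(-K_X)$. So this cubic form vanishes at $p$. But its value at $e_1+e_3-e_4-e_5$ is $-6$.
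\end{proof}

\subsection{The contractions of $X$}

For $A\subset I$, let $\pi^A:X\to X^A$ be the contraction defined by $\sum_{\beta\notin A}L_\beta$. The $L_\beta$ with $\beta\notin A$ form a basis of $\Pic(X^A)$. Denote by $F^A$ a general fiber, which is a Fano manifold, and by $T^A$ the relative tangent distribution. We write $F^\alpha$ for $F^{\{\alpha\}}$, and so on. The \emph{model} of $\pi^A$ is the projection $\bS\to G/P_{I\setminus A}$, with fiber $\bS^A$.

We recall a theorem of Kobayashi and Ochiai \cite{KO73}. Let $L$ be an ample line bundle on an integral projective variety of dimension $d$. If $L^d=1$ and $h^0(L)\geq d+1$, then $|L|$ is an isomorphism onto $\PP^d$. If $L^d=2$ and $h^0(L)=d+2$, it is an isomorphism onto a quadric.

\begin{lem}\label{lem.fib}
The fibers $F^A$ and $\bS^A$ have the same homology class, and $\chi(F^A,D)=\chi(\bS^A,D)$ for $D\in\Pic(X)$. If $|L_\beta|$ defines a contraction of $\bS^A$ onto $\PP^d$ (resp. a quadric of dimension $d$), then it defines a contraction of $F^A$ onto $\PP^d$ (resp. an irreducible quadric of dimension $d$).
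\end{lem}

\begin{proof}
Let $M:=\sum_{\beta\notin A}L_\beta$ and $e:=\dim X^A$. The coefficient of $m^e$ in $\chi(X,D+mM)$ is $(M^e\cdot X^A)\chi(F^A,D)/e!$, and there are no higher terms. Comparing with the model, first for $D=0$, gives the first two assertions. The last one follows from Kodaira vanishing on $F^A$ and the Kobayashi--Ochiai theorem, applied to the target of the contraction defined by $L_\beta$.
\end{proof}

In particular $(F^\alpha,L_\alpha)$ is $(\PP^2,\OO(1))$ if $\alpha$ is adjacent to $\gamma$, and is $(\PP^1,\OO(1))$ otherwise. Let $C_\alpha$ be a general line in a general $F^\alpha$. It is a free curve, so it avoids any given closed subset of codimension two \cite[II.3.7]{Kol96}. A line bundle of degree zero on all $C_\alpha$, $\alpha\in A$, comes from $X^A$.

\begin{lem}\label{lem.contr}
Let $A\subset I$.

(i) A rational function that is constant along $F^\alpha$ for all $\alpha\in A$ is constant along $F^A$. The distribution $\sum_{\alpha\in A}T^\alpha$ generates $T^A$ under brackets.

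(ii) The variety $X^A$ is locally factorial. The map $\pi^A$ is smooth outside codimension two, and inverse images of subsets of codimension at least two have codimension at least two.

(iii) The classes $\det T^A$ and $\det\pi^A_*L_\beta$, $\beta\in I$, are the same as in the model.

(iv) Each $\pi^\alpha$ is a projective bundle outside codimension two in $X^\alpha$.
\end{lem}

\begin{proof}
(i) Such a function defines a pencil without fixed components. The curves $C_\alpha$, $\alpha\in A$, avoid its base locus, so they have degree zero on it. Hence the pencil comes from $X^A$. The foliation generated by the $T^\alpha$ has algebraic leaves, since they are swept out by chains of general fibers $F^\alpha$. Its leaves are therefore the fibers of a rational map, and the second assertion follows from the first.

(ii) A prime divisor that does not dominate $X^A$ has degree zero on $C_\alpha$ for $\alpha\in A$. So it is the scheme-theoretic inverse image of an effective Cartier divisor on $X^A$. All the assertions follow.

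(iii) Let $D=0$ or $D=L_\beta$, and let $M$ be ample on $X^A$. The higher direct images of $D$ vanish, so $\chi(X^A,\pi^A_*D\otimes M^m)$ is as in the model. Its second coefficient shows that $K_{X^A}\cdot M^{e-1}$ and $\det\pi^A_*L_\beta\cdot M^{e-1}$ are as in the model, where $e=\dim X^A$. By the Hodge index theorem, these numbers for all $M$ determine the two classes. Finally $\det T^A=(\pi^A)^*K_{X^A}-K_X$ by (ii).

(iv) Outside codimension two, $X^\alpha$ is smooth and $\pi^\alpha$ is flat. The fibers there are Cohen--Macaulay of $L_\alpha$-degree one, hence integral. Now apply semicontinuity and the Kobayashi--Ochiai theorem.
\end{proof}

We will use (iii) as follows. Let $A\subset A'$, and suppose that $|L_\beta|$ defines a morphism $\varphi:F^{A'}\to\PP(V)$, the space of lines in $V$. Suppose also that $|L_\beta|$ contracts $\bS^A$ onto a projective space. By Lemma \ref{lem.fib}, $\varphi$ maps the fiber $F^A$ through a general point $x$ onto a linear subspace $\PP(U(x))$. Taking the top exterior power of the generically surjective map $V^*\otimes\OO\to\pi^A_*L_\beta$, we see that
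\begin{equation}\label{eq.Pl}
\text{the Pl\"ucker coordinates of $U(x)$ are given by sections of }\det\pi^A_*L_\beta.
\end{equation}

\subsection{Reduction to pairs of nodes}

\begin{lem}\label{lem.contact}
Suppose that $\alpha\neq\alpha'$ are both adjacent to $\gamma$. Then $F^{\alpha,\alpha'}$ is a smooth divisor of type $(1,1)$ in $\PP^3\times\PP^3$. At a general point, the bracket
$T^\alpha\otimes T^{\alpha'}\to T^{\alpha,\alpha'}/(T^\alpha+T^{\alpha'})$
is a perfect pairing.
\end{lem}

\begin{proof}
By Lemma \ref{lem.fib}, $L_\alpha$ and $L_{\alpha'}$ define a finite map $F^{\alpha,\alpha'}\to\PP^3\times\PP^3$, whose image cycle is of type $(1,1)$. So the map is birational onto an irreducible divisor of this type. Such a divisor is normal, hence isomorphic to the smooth variety $F^{\alpha,\alpha'}$. The pairing is the one given by its contact structure.
\end{proof}

For general $x\in X$, the rule $v\mapsto v^\perp$ therefore gives isomorphisms $\PP(T^\alpha_x)\to\PP(T^{\alpha'}_x)$.

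\begin{lem}\label{lem.three}
These isomorphisms are compatible with composition.
\end{lem}

\begin{proof}
There is something to prove only if $\gamma$ has three neighbours $\delta_1,\delta_2,\delta_3$. Let $C=C_{\delta_1}$ pass through $x$ with general tangent vector $v$. By Lemma \ref{lem.contr}, the distributions $T^{\delta_2}$, $T^{\delta_3}$ and $T^{\delta_2,\delta_3}$ are vector bundles near $C$, of degrees $-1$, $-1$ and $-3$ on $C$. So the quotient $\mathcal Q$ of $T^{\delta_2,\delta_3}$ by the saturation of $T^{\delta_2}+T^{\delta_3}$ is a line bundle near $C$, of negative degree.

For $j=2,3$, the sheaf $T^{\delta_j}|_C$ injects into the normal bundle of $F^{\delta_1}$, which is trivial. Hence it is $\OO\oplus\OO(-1)$. A nonzero section $s_j$ has constant image in that normal bundle, so $[v,s_j(x)]=0$ modulo $T^{\delta_1}+T^{\delta_j}$. Thus $s_j(x)$ spans $v^\perp\subset T^{\delta_j}_x$. The bracket of $s_2$ and $s_3$ is a section of $\mathcal Q|_C$, hence zero. This is the required compatibility.
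\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.crit}]
Let $\mathfrak m$ be the symbol algebra of $\sum_{\alpha\in I}T^\alpha$ at a general point $x$. This is the graded Lie algebra associated with the filtration by iterated brackets. It is generated by the spaces $V_\alpha:=T^\alpha_x$, and it has dimension $N$ by Lemma \ref{lem.contr}(i). Let $\g_-$ be the corresponding algebra for $\bS$. It is the negative part of the grading of $\g=\operatorname{Lie}(G)$ defined by $I$.

\medskip
Step 1. We show that $\mathfrak m\cong\g_-$.

By Lemma \ref{lem.three} we can identify all two-dimensional $V_\alpha$ with $\C^2$ so that the pairings of Lemma \ref{lem.contact} are alternating. For $\alpha\neq\beta$ we have $V_\alpha\cap V_\beta=0$, since $(\pi^\alpha,\pi^\beta)$ is finite. The following relations hold in $\mathfrak m$.
\begin{enumerate}
\item[(a)] $[V_\alpha,V_\beta]=0$ if $\alpha=\beta$ or $\bS^{\alpha,\beta}=\bS^\alpha\times\bS^\beta$.
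\item[(b)] $[v,v']=0$ if $v\in V_\alpha$ and $v'\in V_{\alpha'}$ correspond to the same vector of $\C^2$.
\item[(c)] All brackets of length three in $V_\alpha+V_\beta$ vanish.
\end{enumerate}
In (a) the distribution $T^\alpha+T^\beta$ is integrable, since it equals $T^{\alpha,\beta}$ for dimension reasons. Relation (b) holds by our identifications. For (c) it suffices that $T^{\alpha,\beta}$ is spanned by brackets of length at most two. If $\dim\bS^{\alpha,\beta}=3$, this follows from Lemma \ref{lem.contr}(i). The other pairs not covered by (a) are those of Lemma \ref{lem.contact} and the chain pairs. For a chain pair $\dim\bS^{\alpha,\beta}=5$, and the assertion is nondegeneracy.

Let $\mathfrak l$ be the Lie algebra generated by $\bigoplus V_\alpha$ with the relations (a)--(c). It depends only on $G$ and $\gamma$. It surjects onto $\mathfrak m$, and onto $\g_-$ by the case $X=\bS$. The relations are invariant under $SL_2$, acting trivially on the one-dimensional $V_\alpha$. Choose a nonzero nilpotent $z_\gamma\in\mathfrak{sl}_2$ and a vector $v\in\C^2$ with $z_\gamma v\neq0$. Let $z_\alpha\in V_\alpha$ be $v$ if $\dim V_\alpha=2$, and any nonzero vector otherwise. The elements $z_\delta$, $\delta\in R$, generate $\C z_\gamma\ltimes\mathfrak l$ and satisfy Serre's relations
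$$(\operatorname{ad}z_\delta)^{1-(\delta,\epsilon)}z_\epsilon=0,\qquad\delta\neq\epsilon.$$
These relations present the nilradical of a Borel subalgebra of $\g$, which has dimension $N+1$. So $\dim\mathfrak l\leq N$, and $\mathfrak m\cong\mathfrak l\cong\g_-$.

\medskip
Step 2. We show that $X$ is homogeneous.

The Lie algebra $\mathfrak h:=H^0(X,TX)$ preserves each $T^\alpha$. By Tanaka \cite{Tan70}, it has a separated filtration whose associated graded algebra embeds in the prolongation of $\g_-$. The term $\mathfrak h^0$ of this filtration consists of the fields vanishing at $x$. By Yamaguchi \cite[Theorem 5.3]{Yam93}, this prolongation is $\g$, since the exceptions in his theorem all have at most two marked nodes.

By Lemma \ref{lem.vf}, the embedding is an isomorphism. Lift the grading element of $\g$ to $\mathfrak h^0$. The eigenspaces of this lift split the filtration, so $(\mathfrak h,\mathfrak h^0)\cong(\g,\operatorname{Lie}P_I)$. The orbit of $x$ under $\operatorname{Aut}^0(X)$ is therefore $G/P_I$. It is open and compact, so it equals $X$.
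\end{proof}

\section{Classification of the Fano structures}\label{sec.main}

\subsection{Proof of the main result}

We assume Propositions \ref{prop.deg} and \ref{prop.D}, which are proved in the next two subsections.

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemmas \ref{lem.Fd} and \ref{lem.c1}, it suffices to prove the second statement. In type $A_2$ it follows from Lemma \ref{lem.fib}. For the middle node of $A_3$ it is Lemma \ref{lem.contact}.

Suppose that $\gamma$ is a spin node of $D_n$. If $n\geq5$, then $\alpha_{n-3}$ is not an end node, so $(\alpha_{n-2},\alpha_{n-3})$ is nondegenerate by Proposition \ref{prop.deg}. If $n=4$, one of the two chain pairs is nondegenerate, and we number the nodes so that it is $(\alpha_2,\alpha_1)$. Thus Proposition \ref{prop.D} applies for all $n\geq3$.

In all other cases $|I|\geq3$. Two end nodes with a common neighbour are spin nodes, so all chain pairs are nondegenerate by Proposition \ref{prop.deg}. Then $X\cong\bS$ by Proposition \ref{prop.crit}.
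\end{proof}

\subsection{Degenerate chain pairs}\label{subsec.deg}

Let $(\alpha,\beta)$ be a chain pair and $F:=F^{\alpha,\beta}$. Its model is the variety of flags of points and lines in $\PP^3$. By Lemma \ref{lem.fib}, $|L_\beta|$ defines a contraction $\psi:F\to\PP^3$ with general fiber $F^\alpha\cong\PP^2$. It maps the curve $F^\beta$ through a general point $x$ onto a line $\lambda(x)$. By \eqref{eq.Pl} and Lemma \ref{lem.contr}(iii), the rational map $\lambda:F\dashrightarrow Gr(2,4)$ is given by sections of $L_\alpha$.

Hence $\lambda$ restricts to a linear rational map from $F^\alpha=\psi^{-1}(y)$ to the plane of lines through $y$. Its differential is the bracket of $T^\alpha$ with $T^\beta$. It is not constant, by Lemma \ref{lem.contr}(i). If the pair is nondegenerate, it is an isomorphism. If the pair is degenerate, it is a projection from a point of $F^\alpha$. In the latter case let $Z\subset X$ be the closure of the set of these centers. It has codimension two, and $Z\to X^\alpha$ is birational.

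\begin{lem}\label{lem.Z}
Let $(\alpha,\beta)$ be degenerate, and put $\bS':=G/P_{I\setminus\{\beta\}}$. Then $[Z]$ lies in $H^4(\bS',\Q)$. It is orthogonal on $\bS'$ to all products of $N-3$ divisor classes, and $[Z]\cdot[\bS^\alpha]=1$.
\end{lem}

\begin{proof}
The variety $\pi^\beta(F)$ is normal. Over the open subset where the fibers of $\pi^\beta$ are curves, they form a well-defined family of cycles \cite[I.3.17]{Kol96}. Their images under $\psi$ are cycles of degree one, that is, lines. So $\lambda$ is a morphism over this open subset. It is not a morphism at the centers. Hence $\pi^\beta(Z)$ lies in the locus $\Sigma\subset X^\beta$ of fibers of dimension at least two.

By Lemma \ref{lem.contr}(ii), $(\pi^\beta)^{-1}(\Sigma)$ has dimension at most $N-2$, so $\dim\Sigma\leq N-4$. Thus $[Z]M^{N-3}=0$ for all $M\in H^2(\bS')$. Write $[Z]=\eta_0+\eta_1L_\beta$ with $\eta_0\in H^4(\bS')$ and $\eta_1\in H^2(\bS')$. Then $\eta_0M^{N-3}=\eta_1M^{N-3}=0$. Since $\dim\bS'=N-1$, hard Lefschetz gives $\eta_1=0$. The last assertion holds because $Z\cdot F^\alpha=1$.
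\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.deg}]
Let $(\alpha,\beta)$ be degenerate, and suppose that $\beta$ or $\gamma$ is not an end node. Then there is $A\subset I$ containing $\alpha$ and $\beta$ such that $A\cup\{\gamma\}$ is of type $A_4$. The fiber $T$ of $\bS'\to G/P_{I\setminus A}$ is the variety of Lemma \ref{lem.A4}. Its class is a multiple of a power of a divisor class, and $H^2(\bS')\to H^2(T)$ is surjective. So $[Z]|_T$ is orthogonal to all products of six divisor classes. By Lemma \ref{lem.A4} it is zero. But $\bS^\alpha$ maps into such a fiber, and $[Z]\cdot[\bS^\alpha]=1$. This contradiction proves the second assertion.

Two degenerate pairs can therefore occur only in type $D_4$. In standard coordinates $x_1,\dots,x_4$ we may assume that $\gamma=\alpha_3=x_3-x_4$, and that $(\alpha_2,\alpha_4)$ and $(\alpha_2,\alpha_1)$ are both degenerate. Here $\alpha_4=x_3+x_4$, $L_1=x_1$ and $L_2=x_1+x_2$.

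Let $Z$ and $\bS'$ belong to the pair $(\alpha_2,\alpha_4)$. The subring $\mathcal D$ generated by $x_1,x_2$ contains $x_3^2+x_4^2$ and $x_3^2x_4^2$. So $H^*(\bS')=\mathcal D\oplus\mathcal Dx_3x_4$. This is the eigenspace decomposition for $x_4\mapsto-x_4$, and it is orthogonal for the intersection form. By Lemma \ref{lem.Z}, $[Z]$ is a multiple of $x_3x_4$. Since $x_1x_2x_3x_4=0$, we get
\begin{equation}\label{eq.D4}
[Z]\,L_1^2\,(L_2-L_1)=0.
\end{equation}

Now let $F$, $\psi$ and $\lambda$ belong to the other pair $(\alpha_2,\alpha_1)$. Take a general $C=C_{\alpha_1}\subset F$ and put $\ell:=\psi(C)$. The curve $C$ is disjoint from $Z$. By Lemma \ref{lem.contr}, near $\ell$ the map $\psi$ is a $\PP^2$-bundle and $Z\cap F$ is a section. By \eqref{eq.D4}, the section $\Gamma:=Z\cap\psi^{-1}(\ell)$ satisfies $L_2\cdot\Gamma=L_1\cdot\Gamma=1$.

The bundle $\mathcal V:=\psi_*L_2|_\ell$ is nef, of rank $3$ and degree $L_1^2L_2^3\cdot F=2$. Sections over $\ell$ of $L_2$-degree $d$ correspond to quotients $\mathcal V\to\OO(d)$. As the pair is degenerate, infinitely many curves $F^{\alpha_1}$ lie over $\ell$, and they are sections of degree zero. Hence $\mathcal V=\OO^{\oplus2}\oplus\OO(2)$. The sections of degree zero, including $C$, are the curves $\ell\times\{\mathrm{pt}\}$ in a surface $\ell\times\PP^1$. The quotient $\mathcal V\to\OO(1)$ defining $\Gamma$ kills $\OO(2)$. So $\Gamma$ lies in this surface and dominates the factor $\PP^1$. Thus $\Gamma$ meets $C$, a contradiction.
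\end{proof}

\subsection{The spin nodes}

\begin{proof}[Proof of Proposition \ref{prop.D}]
By Lemma \ref{lem.fib}, $|L_1|$ defines a contraction $\varphi:X\to Q$ onto an irreducible quadric $Q\subset\PP(V)$, where $\dim V=2n$. Let $V_0$ be the kernel of its quadratic form and put $c:=\dim V_0$. Then $c\leq2n-3$.

Put $A_i:=\{\alpha_1,\dots,\alpha_{i-1}\}$ for $1\leq i\leq n-2$, and $A_n:=\{\alpha_1,\dots,\alpha_{n-2}\}$. The fiber $F^{A_i}$ through a general point $x$ is mapped by $\varphi$ onto a linear space $\PP(U_i(x))\subset Q$, with $\dim U_i(x)=i$. This defines a rational map
$$f:x\longmapsto\bigl(U_1(x)\subset\cdots\subset U_{n-2}(x)\subset U_n(x)\bigr)$$
to the variety of isotropic flags. We set $U_0:=0$.

By \eqref{eq.Pl} and Lemma \ref{lem.contr}(iii), $U_i$ is given by sections of $L_i$ for $i\leq n-2$, and $U_n$ by sections of $2L_n$. So $U_i$ is constant along $F^{\alpha_j}$ for $j\neq i$. It is not constant on $X$, because $\varphi(x)\in\PP(U_i(x))$. By Lemma \ref{lem.contr}(i), it is not constant along $F^{\alpha_i}$.

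\medskip
Step 1. We show that $\overline{f(X)}$ contains, with each flag, all flags with the same $U_n$.

It suffices to show for $i\leq n-2$ that $U_i$ takes a dense set of the values allowed by the rest of the flag, as $x$ moves in $F^{\alpha_i}$. For $i\leq n-3$ the allowed values form a line, so this is clear. For $i=n-2$ they form a plane. If $n=3$, the assertion is the definition of $U_3$.

Let $n\geq4$, and let $F$, $\psi$ and $\lambda$ belong to the pair $(\alpha_{n-2},\alpha_{n-3})$, as in Subsection \ref{subsec.deg}. On $F$ the spaces $U_{n-4}$ and $U_n$ are constant. Since $U_{n-3}$ is given by sections of $L_{n-3}$, there is a linear map $g:\C^4\to U_n/U_{n-4}$ with
$$U_{n-3}(x)/U_{n-4}=g(\psi(x)),\qquad U_{n-2}(x)/U_{n-4}=g(\lambda(x)).$$
The second equality follows from the first by moving $x$ along $F^{\alpha_{n-3}}$. If $g$ is bijective, the assertion is the nondegeneracy of the pair.

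Otherwise $g$ has rank three, as $U_{n-2}$ is not constant on $F$. Its image defines a hyperplane $H(x)\subset U_n(x)$ which is constant along $F$. This hyperplane is the span of the spaces $U_{n-2}(y)$, with $y$ in the fiber $F^{\alpha_{n-2}}$ through $x$. For $j\leq n-4$, this fiber and $F^{\alpha_j,\alpha_{n-2}}$ have the same image under $\pi^{\alpha_j}$, and $U_{n-2}$ factors through $\pi^{\alpha_j}$. So $H$ is also constant along $F^{\alpha_j}$. By Lemma \ref{lem.contr}(i) it is constant on $F^{A_n}$. Then $\PP(U_n)=\varphi(F^{A_n})\subset\PP(H)$, which is absurd.

\medskip
Step 2. We show that $c\leq1$.

Let $d:=\dim(U_n(x)\cap V_0)$ for general $x$. The image of $U_n$ in $V/V_0$ is isotropic, so $c\leq2d$.

Suppose $d\geq2$. Then $\varphi^{-1}(\PP V_0)$ meets a general $F^{A_n}$ in codimension at most $n-d$. So it has a component $Y$ of codimension $j\leq n-d\leq n-2$. We have $[Y]L_1^c=0$, since $\dim\PP V_0=c-1$. The ring $H^*(\bS)$ is a free module over the cohomology of the smooth quadric $Q^{2n-2}$. Up to degree $2n-4$, the latter is spanned by powers of $L_1$. Moreover $L_1^{j+c}\neq0$, because $j+c\leq n+\frac c2<2n-1$. Hence multiplication by $L_1^c$ is injective on $H^{2j}(\bS)$. This contradicts $[Y]\neq0$.

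So $d\leq1$ and $c\leq2$. Suppose $c=2$. Then the image $\bar U$ of $U_n$ in $V/V_0$ is maximal isotropic, of dimension $n-1$. By Step 1, the image of $U_{n-2}$ is a hyperplane in $\bar U$ for general $x$. This hyperplane lies in only two maximal isotropic subspaces, so $\bar U$ is constant along $F^{\alpha_n}$. It is also constant along the other $F^{\alpha_j}$, hence on $X$. Then $\varphi(X)$ lies in a proper linear subspace, a contradiction.

\medskip
Step 3. We identify $X$.

Let $X'$ be the component of the variety of isotropic flags that contains $f(X)$. It is $\bS$ if $c=0$, and $F^d_n$ if $c=1$. Let $\Sigma$ be the spinor variety parametrizing its subspaces $U_n$, and let $\Sigma'\subset\Sigma$ be the closure of the image of $X$.

For general $x$, the members of $\Sigma$ containing $U_{n-2}(x)$ form an irreducible curve. It is swept out by $U_n$ along $F^{\alpha_n}$, so it lies in $\Sigma'$. Take closures and use Step 1. We find that $\Sigma'$ contains, with any $U$, every $U'\in\Sigma$ such that $U/V_0$ and $U'/V_0$ meet in dimension $n-2$. Any two points of $\Sigma$ are joined by a chain of such steps. Hence $\Sigma'=\Sigma$, and $f:X\dashrightarrow X'$ is dominant.

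Put $L:=L_1+\cdots+L_{n-2}+2L_n$. This class is ample on $X$ and very ample on $X'$, and $f$ is given by sections of $L$. So $f$ induces an injection of graded rings
$$\bigoplus_{m\geq0}H^0(X',mL)\hookrightarrow\bigoplus_{m\geq0}H^0(X,mL).$$
By Kodaira vanishing and Lemmas \ref{lem.Fd} and \ref{lem.c1}, both sides have dimension $\chi(\bS,mL)$ in degree $m$. So the rings are isomorphic, and $X\cong X'$.
\end{proof}

\end{document}
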